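\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\alg}{\textsf{ALG}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\prob}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}
\newcommand{\expect}[1]{\operatorname{\mathbf{E}}\left[#1\right]}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}

\title{Order Selection Prophet Inequality:\\ A Short Proof by One Potential Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the order selection prophet inequality, a gambler knows the distributions of $n$ independent values, inspects the values in an order of her choice, and may keep one of them at the moment she sees it. Peng and Tang (FOCS 2022) proved that she can secure a $\Gamma\approx0.725$ fraction of the expected maximum.

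We give a short proof of this theorem, with exactly the same constant and the same stochastic dominance guarantee, for arbitrary distributions. The hard step of the original proof is to show that the designed arrival densities have mass at most one. We settle it by differentiating a single potential function. The argument also gives the constant a compact form: $\Gamma=1/(1+c)$, where
\[
\int_0^1\max\left\{\frac{1}{c+y-y\ln y},\ \frac{c}{(c+y)^2}\right\}\dd y=1.
\]
Deleting the second term of the maximum leaves the equation for the optimal i.i.d.\ ratio $0.745$, which we recover in one more paragraph.
\end{abstract}

\section{Introduction}

A prophet inequality compares a gambler, who must accept or reject independent random values one at a time, with a prophet, who takes the largest. If an adversary fixes the order, the best competitive ratio is $\frac12$~\cite{KS78,SC84}. Two models in which the gambler does better concern us here.

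\paragraph{I.I.D. Model.} When the values share one distribution, the optimal ratio is about $0.745$. The upper bound is due to Hill and Kertz~\cite{HK82,Ker86}, and a matching algorithm to Correa et al.~\cite{CFHOV21}.

\paragraph{Order Selection Model.} Here the distributions may differ, and the gambler chooses the order. After the ratios $1-\frac1e$~\cite{CHMS10}, $0.654$~\cite{BGPPS21} and $0.669$~\cite{CSZ21}, Peng and Tang~\cite{PT22} reached $0.725$ by giving each item its own random arrival time. Their theorem is the subject of this paper.

\subsection{Our Contributions}

We reprove the theorem of Peng and Tang. The algorithm is theirs, up to a relabeling of time. Our contribution is the analysis.

\paragraph{Previous Approaches.}
The proof in~\cite{PT22} writes down an arrival density for each item, and spends most of its effort showing that this density has mass at most one. It changes variables through a generalized inverse and derives a nonlinear differential inequality for the remaining mass. It then compares the solution with two auxiliary curves, tracks three crossing points, rules out one configuration by a limit argument at the boundary, and optimizes over the first crossing point. One item needs a special rule at the final time, which calls for a strengthened mass bound.

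Two later papers obtain larger ratios by adding to this framework. Bubna and Chiplunkar~\cite{BC23} reach $0.7258$ by switching to a second scheme, with item-dependent thresholds, on the instances where the first one fails. Peng and Tang~\cite{PT26} generate item-dependent thresholds from allocation kernels. They obtain $0.7389$ through a one-dimensional control problem, and $0.74500001$ with a computer-assisted certificate. We do not recover these larger ratios.

\paragraph{Our Perspective: One Potential Function.}
We bound the mass that an item still needs by a potential $\Phi$. It is enough for $\Phi$ to satisfy two linear differential inequalities, one for rejection and one for acceptance. Each has an explicit solution, and each stays true when $\Phi$ and $\Phi'$ are increased. So we take $\Phi'$ to be the \emph{pointwise maximum of the derivatives} of the two solutions. Both inequalities then hold everywhere, and no comparison of curves is needed. In addition, we label time by the threshold itself, which removes the change of variables and the special item.

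Several ingredients come from earlier work, and we prove all of them again. Claim~\ref{clm:G} is Claim~3.2 of~\cite{PT22}, and the two extreme cases and their solutions appear in the appendix of that paper. The item-by-item guarantee~\eqref{eqn:itemwise} is implicit in~\cite{PT22,BC23} and explicit in~\cite{PT26}. Bounding a cost by a supersolution is the standard verification method of optimal control. To our knowledge, the potential~\eqref{eqn:Phi} and the resulting formula for $\Gamma$ are new.

\subsection{Related Work}

Order selection is closely tied to sequential posted pricing~\cite{CHMS10}. In that language, the algorithm below imitates the prices of a second-price auction. Beyhaghi et al.~\cite{BGPPS21} used the related idea of sampling posted prices from the thresholds of an optimal auction. Proving a prophet inequality through stochastic dominance follows Correa, Saona and Ziliotto~\cite{CSZ21}, who studied a uniformly random order.

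\section{Preliminaries}
\label{sec:prelim}

The items have independent non-negative values $v_1,\dots,v_n$ with known distribution functions $D_1,\dots,D_n$. We write $\alg$ for the accepted value (zero if there is none) and $\opt\eqdef\expect{\max_iv_i}$. A single item can simply be accepted, so let $n\ge2$. We aim at the guarantee
\begin{equation}
\label{eqn:dominance}
\prob{\alg>x}\ \ge\ \Gamma\cdot\prob{\max_iv_i>x}\qquad\text{for all }x\ge0.
\end{equation}

\paragraph{Normalization.}
We may assume that the values lie in $[0,1]$ and that each $D_i$ is Lipschitz with $D_i(0)=0$. To see this, let $\bar D=\frac1n\sum_iD_i$. On seeing $v_i$, the gambler draws a score $s_i$ uniformly from $[\bar D(v_i-),\bar D(v_i)]$, with fresh randomness. The value of a uniformly random item has distribution function $\bar D$, so its score is uniform on $[0,1]$; this is the randomized probability integral transform~\cite{Rus09}. Hence $\sum_i\prob{s_i\le x}=nx$ on $[0,1]$, and each summand is $n$-Lipschitz and vanishes at $0$. Almost surely, $v_i>x$ if and only if $s_i>\bar D(x)$. Thus \eqref{eqn:dominance} for the scores implies \eqref{eqn:dominance} for the values.

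From now on we work with normalized instances. Identities between derivatives of Lipschitz functions hold almost everywhere and may be integrated.

The algorithm takes non-negative functions $f_1,\dots,f_n$ on $[0,1]$, each of integral at most one.

\begin{tcolorbox}
\textbf{Independent Thresholds ($\{f_i\}$).}
\begin{itemize}
\item Independently for each $i$, draw a threshold $x_i$ with density $f_i$ on $(0,1]$. With the leftover probability, set $x_i=0$.
\item Inspect the items from the highest threshold to the lowest, breaking ties by index.
\item Stop at the first item with $v_i>x_i$.
\end{itemize}
\end{tcolorbox}

\paragraph{Remark.}
This is the independent arrival time algorithm of~\cite{PT22}, in which the threshold $x$ is used at time $t=\prob{\max_iv_i>x}$. That clock may collapse a whole interval of thresholds to $t=1$, which is why a special rule is needed there and not here.

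\paragraph{Analysis.}
Let $\alpha\approx0.211$ be the solution in $(0,1)$ of
\begin{equation}
\label{eqn:alpha}
\int_\alpha^1\frac{\ln\alpha+1}{(\ln\alpha+1)(y-y\ln y)-\alpha}\dd y+\frac1{\ln\alpha}=0.
\end{equation}
Appendix~\ref{app:alpha} checks that it exists, is unique, and is less than $1/e$. Decimal values are quoted from~\cite{PT22}; the proofs use only the defining equations.

\begin{theorem}[Peng and Tang]
\label{thm:main}
Let $\Gamma=\frac{\ln\alpha+1}{\ln\alpha+1-\alpha}\approx0.725$. Every instance admits functions $\{f_i\}$ for which the algorithm satisfies~\eqref{eqn:dominance}. In particular, $\expect{\alg}\ge\Gamma\cdot\opt$.
\end{theorem}

We also recover the side result of~\cite{PT22}.

\begin{theorem}
\label{thm:iid}
For i.i.d.\ values, the same conclusions hold with the constant $\Gamma\approx0.745$ defined by $\int_0^1\frac{\dd y}{1/\Gamma-1+y-y\ln y}=1$.
\end{theorem}

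\section{Analysis}

Fix $\Gamma\in(0,1)$ and put $c\eqdef1/\Gamma-1>0$. Section~\ref{sec:construction} defines the functions $f_i$. Section~\ref{sec:competitive} proves~\eqref{eqn:dominance} provided that their integrals are at most one, and Section~\ref{sec:ratio} verifies this proviso for the two constants.

\subsection{Construction of $\{f_i\}$}
\label{sec:construction}

Let $Y_i\eqdef\prod_{j\ne i}D_j$ be the distribution function of $\max_{j\ne i}v_j$, so that $Y_i(0)=0$ and $Y_i(1)=1$. Let $G$ be $c$ plus the distribution function of the second largest value:
\begin{equation}
\label{eqn:G}
G\eqdef c+\prod_jD_j+\sum_j(1-D_j)Y_j.
\end{equation}
Then $G\ge c$ and $G(1)=1/\Gamma$. Since $(\prod_jD_j)'=\sum_jD_j'Y_j$, we have $G'=\sum_j(1-D_j)Y_j'$.

\begin{tcolorbox}
\textbf{Construction of $\{f_i\}$.}
\[
S_i(x)\eqdef\exp\left(-\int_x^1\frac{(1-D_i(u))\,Y_i'(u)}{G(u)}\dd u\right),
\qquad
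f_i\eqdef\frac{S_i\,Y_i'}{G}.
\]
\end{tcolorbox}

Differentiating $S_i$, and adding up the exponents, gives respectively
\begin{equation}
\label{eqn:S}
S_i'=(1-D_i)f_i
\qquad\text{and}\qquad
\prod_jS_j(x)=\exp\left(-\int_x^1\frac{G'(u)}{G(u)}\dd u\right)=\Gamma\cdot G(x).
\end{equation}

\subsection{Competitive Analysis}
\label{sec:competitive}

\begin{lemma}
\label{lem:competitive}
If $\int_0^1f_i(x)\dd x\le1$ for every $i$, then the algorithm satisfies~\eqref{eqn:dominance} and $\expect{\alg}\ge\Gamma\cdot\opt$.
\end{lemma}

\begin{proof}
Say that item $j$ \emph{blocks} the threshold $x$ if $v_j>x_j>x$. By~\eqref{eqn:S}, this has probability $\int_x^1(1-D_j(u))f_j(u)\dd u=1-S_j(x)$. Positive thresholds are almost surely distinct. So if $x_i=x>0$, item $i$ is reached exactly when no other item blocks $x$. By independence and~\eqref{eqn:S},
\begin{equation}
\label{eqn:itemwise}
\prob{i\text{ is accepted}\mid v_i=v}\ \ge\ \int_0^vf_i(x)\prod_{j\ne i}S_j(x)\dd x=\int_0^v\Gamma\cdot Y_i'(x)\dd x=\Gamma\cdot Y_i(v).
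\end{equation}
Here $Y_i(v)$ is the probability that item $i$ is the largest, given $v_i=v$. Integrating over $v>x$ against $D_i$ and summing over $i$ gives~\eqref{eqn:dominance}. Integrating~\eqref{eqn:dominance} over $x\ge0$, on the original scale of values, gives the bound on the expectation.
\end{proof}

\subsection{Calculation of $\Gamma$}
\label{sec:ratio}

It remains to bound $\int_0^1f_i(x)\dd x$. For $y\in[0,1]$, write
\[
h(y)\eqdef c+y-y\ln y,\qquad\text{with }h(0)=c.
\]
The two subsections below are independent of each other.

\subsubsection{I.I.D.: Proof of Theorem~\ref{thm:iid}}

We drop the subscripts. Put $z=(n-1)(1-D)$ and $R=G/S$, so that $G=c+Y+Yz$ and $f=Y'/R$. On the interval where $Y>0$, we have $z\le-(n-1)\ln D=-\ln Y$. Since $z/(c+Y+Yz)$ increases with $z$,
\[
(\ln R)'=\frac{z\,Y'}{c+Y+Yz}\ \le\ \frac{(-\ln Y)\,Y'}{h(Y)}=(\ln h(Y))'.
\]
At $x=1$, both $R$ and $h(Y)$ equal $c+1$. Hence $R\ge h(Y)$ on this interval. Outside it, $f=0$ almost everywhere. Therefore $\int_0^1f(x)\dd x\le\int_0^1\frac{\dd y}{h(y)}=1$, and Lemma~\ref{lem:competitive} applies. \qed

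\subsubsection{Non-I.I.D.: Proof of Theorem~\ref{thm:main}}

We first bound $G$ in terms of $D_i$ and $Y_i$ alone.

\begin{claim}
\label{clm:G}
For every $i$, we have $G\ge D_i\cdot h(Y_i)+(1-D_i)\cdot(c+Y_i)$.
\end{claim}

\begin{proof}
Where $Y_i=0$, this says $G\ge c$. Elsewhere $Y_j=D_iY_i/D_j$ for $j\ne i$, and $1/D_j-1\ge-\ln D_j$. So~\eqref{eqn:G} gives
\[
G=c+Y_i+D_iY_i\sum_{j\ne i}\left(\frac1{D_j}-1\right)\ \ge\ c+Y_i-D_iY_i\ln Y_i.\qedhere
\]
\end{proof}

Now define the potential, a continuously differentiable function on $[0,1]$:
\begin{equation}
\label{eqn:Phi}
\Phi(y)\eqdef\int_0^y\max\left\{\frac1{h(u)},\ \frac c{(c+u)^2}\right\}\dd u.
\end{equation}

\begin{lemma}
\label{lem:potential}
For every $i$, we have $\int_0^1f_i(x)\dd x\le\Phi(1)$.
\end{lemma}

\begin{proof}
The second term of the maximum integrates to $\frac y{c+y}$. The two terms therefore give
\begin{equation}
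\label{eqn:two}
h(y)\,\Phi'(y)\ge1
\qquad\text{and}\qquad
(c+y)\,\Phi'(y)+\Phi(y)\ \ge\ \frac c{c+y}+\frac y{c+y}=1.
\end{equation}
Recall that $S_iY_i'=Gf_i$ and $S_i'=(1-D_i)f_i$. By Claim~\ref{clm:G} and then~\eqref{eqn:two},
\begin{align*}
\bigl(S_i\,\Phi(Y_i)\bigr)'
&=f_i\cdot\Bigl(G\,\Phi'(Y_i)+(1-D_i)\,\Phi(Y_i)\Bigr)\\
&\ge f_i\cdot\Bigl(D_i\cdot h(Y_i)\,\Phi'(Y_i)+(1-D_i)\cdot\bigl((c+Y_i)\,\Phi'(Y_i)+\Phi(Y_i)\bigr)\Bigr)\ \ge\ f_i.
\end{align*}
Integrate over $[0,1]$. The function $S_i\,\Phi(Y_i)$ equals $0$ at $x=0$ and $\Phi(1)$ at $x=1$.
\end{proof}

The ratio $1/(1+c)$ is thus achieved whenever $\Phi(1)\le1$. To finish, we evaluate $\Phi(1)$ for the constant of Theorem~\ref{thm:main}, for which $c=-\alpha/(\ln\alpha+1)$. We have
\[
(c+y)^2-c\,h(y)=y\,(c+y+c\ln y),
\]
and the last factor is increasing and vanishes at $y=\alpha$. So the maximum in~\eqref{eqn:Phi} is its second term on $[0,\alpha]$ and its first term on $[\alpha,1]$. Consequently,
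\begin{equation}
\label{eqn:value}
\Phi(1)=\frac\alpha{c+\alpha}+\int_\alpha^1\frac{\dd y}{h(y)}
=1+\frac1{\ln\alpha}+\int_\alpha^1\frac{\ln\alpha+1}{(\ln\alpha+1)(y-y\ln y)-\alpha}\dd y,
\end{equation}
which equals $1$ by~\eqref{eqn:alpha}. Lemmas~\ref{lem:potential} and~\ref{lem:competitive} now prove Theorem~\ref{thm:main}. \qed

\paragraph{Intuition.}
The following picture explains the two terms of $\Phi'$ and is not part of the proof. Suppose that Claim~\ref{clm:G} is tight, and that $v_i$ is nearly deterministic, at the level where $Y_i=a$. Thresholds above this level reject item $i$ and use mass $\int_a^1\frac{\dd y}{h(y)}$. Thresholds below it accept item $i$ and use mass $\frac a{c+a}=\int_0^a\frac{c}{(c+y)^2}\dd y$. The potential pays the larger of the two rates at every level.

\appendix

\section{Existence and Uniqueness of $\alpha$}
\label{app:alpha}

For $\alpha\in[1/e,1)$, the integrand in~\eqref{eqn:alpha} has a non-negative numerator and a denominator at most $\ln\alpha+1-\alpha<0$. The left side is then negative, so there is no solution in this range.

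The map $\alpha\mapsto c=-\alpha/(\ln\alpha+1)$ is an increasing bijection from $(0,1/e)$ onto $(0,\infty)$, and~\eqref{eqn:value} holds for every such $\alpha$. It thus suffices to show that $\Phi(1)=1$ for exactly one $c>0$. By~\eqref{eqn:Phi} and~\eqref{eqn:value},
\[
\Phi(1)=\max_{a\in[0,1]}\left(\frac a{c+a}+\int_a^1\frac{\dd y}{c+y-y\ln y}\right),
\]
which is continuous and strictly decreasing in $c$. It is at most $1/c$ by~\eqref{eqn:Phi}. Taking $a=\frac12$ shows that it is at least $\frac1{2c+1}+\frac1{2c+2}$, which exceeds $1$ for small $c$. Hence it takes the value $1$ exactly once.

\end{document}
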